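\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the global minimality of the flat disc in the Euler--Plateau problem}
\author{Claude}
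\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Euler--Plateau problem, a soap film of disc type is bounded by a closed inextensible elastic wire, and one minimizes the sum of surface and bending energy. The flat round disc is an equilibrium for every value of the dimensionless surface tension $p$, and it buckles at $p=3$. We prove that it is a global minimizer for all $p\le 5/2$, in every ambient dimension and with no symmetry or embeddedness assumption on the competitors. For $5/2<p\le3$ we do not decide minimality, but we show that its energy is within two percent of the infimum. The main tool is a sharp lower bound for the area of a nonpositively curved disc in terms of the length and bending energy of its boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns soap films whose frame is flexible. In the model of Giomi--Mahadevan \cite{GM}, the frame is a closed curve $\gamma$ of prescribed length $L$ and bending rigidity $\alpha$, and the film is a least-area disc with surface tension $\sigma$. The resulting \emph{Euler--Plateau problem} reads
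\begin{equation}\label{eq:EP}
\inf\Big\{\alpha\int_\gamma|\gamma''|^2\,ds+\sigma\Area(\gamma):\ \gamma\text{ is a closed curve of length }L\Big\},
\end{equation}
where $\Area(\gamma)$ is the area of the film. Up to scaling there is one parameter,
\[
p=\frac{\sigma L^3}{16\pi^3\alpha}.
\]
The two terms compete directly: among curves of length $L$, the circle has the least bending energy and spans the most area.

In the experiments and simulations of \cite{GM}, short loops span flat round discs, while longer loops buckle into ovals and then twist out of the plane. Linear analysis places the first instability at $p=3$, but it does not compare the disc with distant configurations. Such a comparison needs a \emph{lower} bound for the area spanned by an arbitrary space curve. Twisting is what makes this difficult. The force exerted by a twisted film depends nonlocally on the wire, so the equilibria are no longer described by an ordinary differential equation, as they are in the plane.

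We obtain the required lower bounds from the intrinsic geometry of the film. In brief, we prove that:
\begin{enumerate}[label=(\roman*)]
\item nonpositively curved discs satisfy a sharp inequality between area, boundary length and bending energy (Theorem \ref{thm:intrinsic});
\item the flat round disc is a global minimizer of \eqref{eq:EP} for $p\le5/2$, and the only one for $p<5/2$ (Theorem \ref{thm:main});
\item among minimal discs in $\R^3$, the threshold is exactly $p=3$ when the energy includes a sufficiently large geodesic torsion term (Theorem \ref{thm:twist}).
\end{enumerate}
We expect (ii) to hold up to $p=3$. Our proof reaches five sixths of that value, and the remaining interval is left open.

Section \ref{sec:statements} reviews earlier work and states the results precisely. Section \ref{sec:prelim} collects the known facts that we use, and Section \ref{sec:proofs} contains the proofs.

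\section{Statements}\label{sec:statements}

\subsection{The Euler--Plateau problem}
Fix $d\ge3$, and let $D\subset\C$ be the open unit disc.

\begin{definition}[Loops and spanned area]
A {\bf loop} of length $L$ is a map $\gamma\in W^{2,2}(\R/L\Z;\R^d)$ with $|\gamma'|=1$. It need not be injective. Its {\bf spanned area} $\Area(\gamma)$ is the infimum of the areas, counted with multiplicity, of the Lipschitz maps $F:\overline D\to\R^d$ with $F(e^{2\pi is/L})=\gamma(s)$.
\end{definition}

\noindent We use the scale-invariant quantities
\[
E(\gamma)=\frac{L}{4\pi^2}\int_\gamma|\gamma''|^2\,ds,\qquad A(\gamma)=\frac{4\pi\Area(\gamma)}{L^2}.
\]
Both equal $1$ for a round circle. Problem \eqref{eq:EP} is equivalent to
\[
m(p)=\inf\{E(\gamma)+pA(\gamma):\gamma\text{ is a loop}\},
\]
and the flat disc is a global minimizer exactly when $m(p)=1+p$. The plane curve $r=1+t\cos2\varphi$ has
\begin{equation}\label{eq:oval}
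E=1+\tfrac92t^2+o(t^2),\qquad A=1-\tfrac32t^2+o(t^2),
\end{equation}
so $m(p)<1+p$ when $p>3$.

\subsection{Previous results}
The earlier work closest to our question is the following.
\begin{itemize}
\item {\it Existence}: Minimal surfaces with elastic boundary were studied by Bernatzki--Ye \cite{BY}. Giusteri--Lussardi--Fried \cite{GLF} proved existence for the Kirchhoff--Plateau problem, in which the wire is a rod of positive thickness.
\item {\it Stability}: Giomi--Mahadevan \cite{GM} and Chen--Fried \cite{CF} analyzed the linear stability of the flat disc and the bifurcations from it. The first bifurcation occurs at $p=3$ and is planar.
\item {\it Plane curves}: In the plane, \eqref{eq:EP} is the classical problem of an elastic ring under pressure \cite{TO}, whose equilibria can be described by elliptic functions. Its minimizers are studied in \cite{WT}, and among convex curves in \cite{BHT}. Bucur--Henrot \cite{BH} and Ferone--Kawohl--Nitsch \cite{FKN} proved that $E^2A\ge1$ for simple plane curves. An inequality of this form gives minimality of the circle only for $p\le1/2$.
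\item {\it Related energies}: Palmer--P\'ampano \cite{PP} added a term measuring the twisting of the Darboux frame. Gruber--P\'ampano--Toda \cite{GPT} added a multiple of the total Gauss curvature.
\end{itemize}
To our knowledge, the flat disc has not previously been shown to minimize \eqref{eq:EP} among all space curves for any explicit $p>0$. The question we address is therefore:

\medskip
\begin{center}
{\bf Below the buckling load, is the flat disc the global minimizer of \eqref{eq:EP}?}
\end{center}

\subsection{Main results}
We begin with the intrinsic inequality on which the other results depend. A {\bf disc} in a smooth Riemannian surface is a compact subset $U$, homeomorphic to $\overline D$, whose boundary is an embedded regular curve of class $W^{2,2}$. Let $L$ and $\kappa$ be the length and geodesic curvature of $\pa U$, let $|U|$ be the area, and let $K$ be the Gauss curvature. Put
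\[
E(U)=\frac L{4\pi^2}\int_{\pa U}\kappa^2\,ds,\qquad A(U)=\frac{4\pi|U|}{L^2},\qquad g(U)=\frac1{2\pi}\int_{\pa U}\kappa\,ds=1-\frac1{2\pi}\int_UK,
\]
and
\[
p_0=\max_{1\le g\le2}g(4-g^2)=\frac{16}{3\sqrt3}=3.079\ldots
\]

\begin{theorem}[Nonpositively curved discs]\label{thm:intrinsic}
Let $U$ be a disc in a surface with $K\le0$, and let $g=g(U)$. If $g\le2$, then
\begin{equation}\label{eq:intrinsic}
E(U)+g(4-g^2)A(U)\ge4.
\end{equation}
For every value of $g$,
\begin{equation}\label{eq:intrinsic2}
E(U)+2A(U)\ge3\qquad\text{and}\qquad E(U)+p_0A(U)\ge4.
\end{equation}
Moreover, $E(U)+3A(U)\ge4$ unless $0<\int_U|K|<(\sqrt{13}-3)\pi$.
\end{theorem}

\begin{remark}[Sharpness]\label{rem:cones}
A ball centered at the vertex of a flat cone of angle $2\pi g$ has $E=g^2$ and $A=1/g$. Smoothing the vertex shows that \eqref{eq:intrinsic} is sharp for each $g$. It also shows that $E+pA\ge1+p$ fails among nonpositively curved discs for every $p>2$. The same cones are extremal in the reverse isoperimetric inequality of Katz--Sabourau \cite{KS}, which does not involve the bending energy. We claim no novelty for the case $K\equiv0$.
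\end{remark}

\noindent The Gauss curvature of a minimal disc cannot concentrate as it does for these cones. This lets us pass the value $p=2$.

\begin{theorem}[Global minimality of the flat disc]\label{thm:main}
Every loop $\gamma$ in $\R^d$ satisfies
\begin{equation}\label{eq:main}
E(\gamma)+\tfrac52A(\gamma)\ge\tfrac72\qquad\text{and}\qquad E(\gamma)+p_0A(\gamma)\ge4.
\end{equation}
Consequently $m(p)=1+p$ for $0\le p\le5/2$, and for $p<5/2$ the only minimizers are round circles traversed once. For $5/2<p\le3$,
\begin{equation}\label{eq:near}
1+p-0.14\,(p-\tfrac52)\le m(p)\le1+p.
\end{equation}
\end{theorem}

\noindent In the original variables, the flat disc is thus the global minimizer for $\sigma L^3\le40\pi^3\alpha$, and it buckles at $\sigma L^3=48\pi^3\alpha$. The last theorem reaches the buckling load at the cost of an extra term.

\begin{theorem}[The sharp threshold with geodesic torsion]\label{thm:twist}
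Let $F:\overline D\to\R^3$ be a smooth minimal immersion, and let $U$ be $\overline D$ with the induced metric. Let $\gamma$ be the boundary curve, with normal curvature $\kappa_n$ and geodesic torsion $\tau$. Then
\begin{equation}\label{eq:twist}
E(\gamma)+\frac{L}{8\pi^2}\int_\gamma(\tau^2-\kappa_n^2)\,ds+3A(U)\ge4.
\end{equation}
In particular, if $\alpha'\ge\alpha/2$, the flat disc minimizes
\[
\int_\gamma\big(\alpha|\gamma''|^2+\alpha'\tau^2\big)\,ds+\sigma|U|
\]
among immersed minimal discs with boundary length $L$ if and only if $p\le3$.
\end{theorem}

\noindent The last energy is that of \cite{PP}, taken at fixed length.

\begin{remark}[What remains open]
The missing statement for \eqref{eq:EP} is $E+3A\ge4$. Passing to the conjugate minimal surface preserves the metric and exchanges $\kappa_n^2$ with $\tau^2$. Hence \eqref{eq:twist} says that the missing inequality holds on average over each minimal disc in $\R^3$ and its conjugate. A minimal disc in $\R^3$ violating it would need both $\int_\gamma\tau^2>\int_\gamma\kappa_n^2$ and $0<\int_U|K|<(\sqrt{13}-3)\pi$. We consider only films of disc type throughout.
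\end{remark}

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
The boundary of a disc is positively oriented. Its unit tangent $T$ and inner unit conormal $\n$ satisfy $\nabla_TT=\kappa\n$. Multiplication by $i$ in a tangent plane is the rotation taking $T$ to $\n$. When working with a single disc we usually rescale so that $L=2\pi$. Functions on the boundary are then $2\pi$-periodic functions of the arclength $s$, and we write
\[
\av f=\frac1{2\pi}\int_0^{2\pi}f\,ds.
\]
The same notation is used for measures.

\subsection{Preliminaries}
We first recall the Douglas--Rad\'o solution of Plateau's problem and its boundary regularity \cite{DHS,DHT}. The absence of branch points is due to Ekholm--White--Wienholtz \cite{EWW} in $\R^d$, following Nitsche \cite{Nit} for discs in $\R^3$.

\begin{theorem}\label{thm:plateau}
Let $\gamma$ be a smooth Jordan curve in $\R^d$ with total curvature less than $4\pi$. There is a conformal minimal immersion $F:\overline D\to\R^d$, smooth and immersed up to the boundary, which maps $\pa D$ diffeomorphically onto $\gamma$ and has area $\Area(\gamma)$.
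\end{theorem}

We also use two forms of the isoperimetric inequality.

\begin{theorem}\label{thm:iso}
{\bf (a)} \cite{Hur} Every $C^1$ map $z:\R/2\pi\Z\to\C$ satisfies
\[
\Big|\int\im(\bar zz')\Big|\le\frac1{2\pi}\Big(\int|z'|\Big)^2.
\]
{\bf (b)} \cite{Weil,BR} In a surface with $K\le0$, a Jordan domain with piecewise $C^1$ boundary of length $L$ has area at most $L^2/4\pi$.
\end{theorem}

The next lemma is the only property of minimal surfaces that we need beyond $K\le0$. It is an isoperimetric inequality for the Gauss map, in the spirit of Barbosa--do Carmo \cite{BdC}, and an instance of the isoholonomic problem of Montgomery \cite{Mon}. We include the short proof.

\begin{lemma}\label{lem:gauss}
Let $U$ be a disc in a surface minimally immersed in $\R^d$, with $L=2\pi$ and $g(U)=1+\eps\le2$. Every positive continuous function $\rho$ on $\pa U$ satisfies
\[
\av{|K|\rho}\av{1/\rho}\ge2\eps(1-\eps).
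\]
\end{lemma}

\begin{proof}
Let $(e_1,e_2)$ be an orthonormal tangent frame that is parallel along $\pa U$, and set $P=(e_1+ie_2)/\sqrt2\in\C^d$. Then $|P|=1$. The real and imaginary parts of $P'$ are normal to the surface, so $P'$ is Hermitian-orthogonal to $P$. If $\mathrm{II}$ is the second fundamental form, minimality and the Gauss equation give
\[
2|P'|^2=|\mathrm{II}(T,T)|^2+|\mathrm{II}(T,\n)|^2=|K|.
\]
By Gauss--Bonnet, after conjugating $P$ if necessary, $P(s+2\pi)=e^{2\pi i\eps}P(s)$.

Introduce the parameter $t$ by $dt=ds/(\rho\av{1/\rho})$, which also has period $2\pi$, and expand $P=\sum_{k\in\eps+\Z}P_ke^{ikt}$. Parseval's identity gives
\[
\sum|P_k|^2=1,\qquad\sum k|P_k|^2=0,\qquad\sum k^2|P_k|^2=\tfrac12\av{|K|\rho}\av{1/\rho}.
\]
For $k\in\eps+\Z$ we have $0\le(k-\eps)(k-\eps+1)=k^2+(1-2\eps)k-\eps(1-\eps)$. Multiply by $|P_k|^2$ and sum.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

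\subsection{Proof of Theorem \ref{thm:intrinsic}}
We prove a slightly more general statement, in which $\kappa$ may be replaced by any larger function. This freedom is used in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:cone}
Let $U$ be a disc with $L=2\pi$ in a surface with $K\le0$. Let $\chi\in L^2(\pa U)$ satisfy $\chi\ge\kappa$ and $g:=\av\chi<2$. Then
\[
\av{\chi^2}+g(4-g^2)A(U)\ge4.
\]
\end{proposition}

\begin{proof}
The plane curve with curvature $\chi$ is invariant under a rotation through the angle $2\pi g$, so it can be viewed as a closed curve on a cone. In step one we prove the inequality with $A(U)$ replaced by the normalized signed area of this curve, using Fourier series as Hurwitz \cite{Hur} did for the isoperimetric problem. In step two we show that this signed area is at most $A(U)$.

\medskip
\noindent\textit{Step zero}: Approximate $\pa U$ in $W^{2,2}$ by smooth embedded curves, and approximate $\chi-\kappa$ in $L^2$ by smooth positive functions. All the quantities in the statement converge. We may therefore assume that $\pa U$ and $\chi$ are smooth and, by Gauss--Bonnet, that $1<g<2$.

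\medskip
\noindent\textit{Step one}: Let $\vartheta$ be a primitive of $\chi$. The function $\vartheta(s+\pi)-\vartheta(s)-\pi g$ changes sign under $s\mapsto s+\pi$, so it has a zero. Place the origin of $s$ at such a zero, and expand
\[
b(s):=e^{i(\vartheta(s)-gs)}=\sum_{j\in\Z}c_je^{ijs}.
\]
Since $|b|=1$, $b'=i(\chi-g)b$ and $b(0)=b(\pi)$,
\begin{equation}\label{eq:moments}
\sum|c_j|^2=1,\qquad\sum j|c_j|^2=0,\qquad\sum j^2|c_j|^2=\av{\chi^2}-g^2,\qquad\sum_{j\text{ odd}}c_j=0.
\end{equation}
Define
\[
B=\sum_j\frac{|c_j|^2}{j+g},\qquad W_j=\frac{j(j^2-4)}{j+g}=j^2-gj+g^2-4+\frac{g(4-g^2)}{j+g}.
\]
By \eqref{eq:moments},
\begin{equation}\label{eq:W}
\av{\chi^2}+g(4-g^2)B-4=\sum_jW_j|c_j|^2.
\end{equation}
We claim that this sum is nonnegative. Because $1<g<2$, we have $W_j\ge0$ for even $j$, $W_j>0$ for odd $j\ne1$, and $W_1<0$. Moreover,
\[
\sum_{j\text{ odd}}\frac1{W_j}=\sum_{j\text{ odd}}\frac1{j^2-4}+g\sum_{j\text{ odd}}\frac1{j(j^2-4)}=0,
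\]
since the first sum telescopes and the second has an odd summand. The last identity in \eqref{eq:moments} and the Cauchy--Schwarz inequality now give
\[
|c_1|^2\le\Big(\sum_{j\text{ odd},\,j\ne1}\frac1{W_j}\Big)\sum_{j\text{ odd},\,j\ne1}W_j|c_j|^2=\frac1{|W_1|}\sum_{j\text{ odd},\,j\ne1}W_j|c_j|^2.
\]
This proves the claim. By \eqref{eq:W}, it remains to show that $B\le A(U)$.

\medskip
\noindent\textit{Step two}: The $2\pi$-periodic function
\[
\xi(s)=e^{-i\vartheta(s)}\sum_j\frac{c_je^{i(j+g)s}}{i(j+g)}
\]
satisfies
\begin{equation}\label{eq:xi}
\xi'+i\chi\xi=1,\qquad\av{\im\bar\xi}=B.
\end{equation}
We extend the vector field $\xi T$ into $U$ and derive an identity of Bochner type for the extension.

Identify $U$ with $\overline D$ by an orientation-preserving diffeomorphism, and let $(r,\varphi)$ be polar coordinates. Transport a positive orthonormal frame from the origin, parallel along the radii. In this frame, vector fields are complex functions, and
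\[
\nabla_r=\pa_r,\qquad\nabla_\varphi=\pa_\varphi+iw
\]
for a real function $w$. Let $Z_1$ and $Z_2$ be the coordinate vector fields of $r$ and $\varphi$. The area element is $J\,dr\,d\varphi$, where $J=\im(\bar Z_1Z_2)$. The structure equations read
\begin{equation}\label{eq:structure}
\pa_rZ_2=\nabla_\varphi Z_1,\qquad\pa_rw=-KJ=|K|J,
\end{equation}
and both $w$ and $Z_2$ vanish at $r=0$.

Define $X$ and $Y$ on $[0,1]\times\R/2\pi\Z$ by
\[
\pa_rX=Z_1,\qquad X(1,\cdot)=\xi T,\qquad Y=\nabla_\varphi X-Z_2.
\]
The field $X$ need not be single-valued at the origin. Its values there form a smooth closed curve $z=X(0,\cdot)$ in $\C$. From \eqref{eq:xi} and \eqref{eq:structure},
\begin{equation}\label{eq:Y}
\pa_rY=i|K|JX,\qquad Y(1,\cdot)=-i(\chi-\kappa)|Z_2|X,\qquad Y(0,\cdot)=z'.
\end{equation}
Let $\mu$ be the nonnegative measure equal to $|K|J\,dr\,d\varphi$ in the interior of $U$ and to $(\chi-\kappa)\,ds$ on $\pa U$. By Gauss--Bonnet its mass is $2\pi(g-1)$. Integrating \eqref{eq:Y} along the radii gives $\int|z'|\,d\varphi\le\int|X|\,d\mu$. Hence, by Theorem \ref{thm:iso}(a) and Cauchy--Schwarz,
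\begin{equation}\label{eq:loop}
\Big|\int\im(\bar zz')\,d\varphi\Big|\le(g-1)\int|X|^2\,d\mu.
\end{equation}

Now let $I(r)=\int\im\big(\bar X(Z_2-Y)\big)\,d\varphi$. Integration by parts in $\varphi$ gives
\[
\int\im(\bar X\,\nabla_\varphi Z_1)\,d\varphi=\int\im\big(\bar Z_1(Z_2+Y)\big)\,d\varphi.
\]
Together with \eqref{eq:structure} and \eqref{eq:Y}, this yields
\[
I'(r)=\int\Big[\im\big(\bar Z_1(Z_2-Y)\big)+\im(\bar X\,\nabla_\varphi Z_1)-|K|J|X|^2\Big]d\varphi=\int\big(2-|K||X|^2\big)J\,d\varphi.
\]
The boundary values are
\[
I(1)=2\pi B+\int_{\pa U}(\chi-\kappa)|X|^2\,ds,\qquad I(0)=-\int\im(\bar zz')\,d\varphi.
\]
Integrating in $r$ and using \eqref{eq:loop}, we obtain
\[
2|U|-2\pi B=\int|X|^2\,d\mu+\int\im(\bar zz')\,d\varphi\ge(2-g)\int|X|^2\,d\mu\ge0.
\]
Since $A(U)=|U|/\pi$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intrinsic}]
We have $g\ge1$, and $E\ge g^2$ by Cauchy--Schwarz. All the assertions are therefore immediate if $g\ge2$.

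Let $g<2$ and $q=g(4-g^2)$. Proposition \ref{prop:cone} with $\chi=\kappa$ is \eqref{eq:intrinsic}. Since $q\le p_0$, the second inequality in \eqref{eq:intrinsic2} follows. The first follows directly if $q\le2$, while for $q>2$,
\[
E+2A\ge\Big(1-\frac2q\Big)E+\frac8q\ge g^2+\frac2g\ge3.
\]
Finally, $q-3=-(g-1)(g^2+g-3)$ is positive only for $1<g<(\sqrt{13}-1)/2$, and $\int_U|K|=2\pi(g-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that a minimal disc violates the first inequality in \eqref{eq:main}. We keep the surface fixed and choose the subdisc for which the violation is largest. Moving its boundary inward leaves Gauss curvature outside, which lowers the geodesic curvature. Extremality therefore bounds the Gauss curvature \emph{along the boundary} from above, and this bound contradicts Lemma \ref{lem:gauss}. Concave arcs would enter this argument with the wrong sign, so we first give them a very small weight in the bending energy.

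\begin{proof}[Proof of Theorem \ref{thm:main}]
Step zero reduces the theorem to an intrinsic statement. Step one shows that any counterexample is fairly round. Steps two and three produce an extremal counterexample and its Euler--Lagrange inequality, and steps four and five derive the contradiction.

\medskip
\noindent\textit{Step zero}: We first deduce the remaining assertions from \eqref{eq:main}. Wirtinger's inequality applied to $\gamma'$ gives $E(\gamma)\ge1$, with equality only for a round circle traversed once. For $p\le5/2$,
\[
E+pA=\big(1-\tfrac{2p}5\big)E+\tfrac{2p}5\big(E+\tfrac52A\big)\ge1+p,
\]
and equality with $p<5/2$ forces $E=1$. For $5/2<p\le3$, a convex combination of the two inequalities in \eqref{eq:main} gives
\[
E+pA\ge\frac72+\frac{p-5/2}{2p_0-5}.
\]
This implies \eqref{eq:near}, because $1/(2p_0-5)>0.86$.

To prove \eqref{eq:main} we may assume that $E(\gamma)<4$. Since $d\ge3$, the loop is a $W^{2,2}$ limit of smooth Jordan curves. Their spanned areas converge to $\Area(\gamma)$, because the straight-line homotopies to $\gamma$ have area tending to zero. So we may assume that $\gamma$ is a smooth Jordan curve. Its total curvature is at most $2\pi\sqrt{E(\gamma)}<4\pi$, and Theorem \ref{thm:plateau} applies.

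Give $D$ the metric induced by $F$, so that $K\le0$, and let $\Sigma_r=\{|z|\le r\}$. Geodesic curvature is bounded in absolute value by curvature in $\R^d$. Hence
\[
\lim_{r\to1}E(\Sigma_r)\le E(\gamma),\qquad\lim_{r\to1}A(\Sigma_r)=A(\gamma).
\]
The second inequality in \eqref{eq:main} now follows from Theorem \ref{thm:intrinsic}. For the first, fix $\Sigma=\Sigma_r$ with $r<1$. It suffices to prove that $E(\Sigma)+\frac52A(\Sigma)\ge\frac72$.

Choose $\delta\in(0,\frac12]$ with
\begin{equation}\label{eq:delta}
\delta\,|\Sigma|\max_\Sigma|K|\le1.
\end{equation}
For a disc $U\subset\Sigma$, set
\[
\chi=\max\{\kappa,\delta\kappa\},\qquad\widetilde E(U)=\frac L{4\pi^2}\int_{\pa U}\chi\kappa\,ds,\qquad\D(U)=\frac{L^2}{4\pi^2}\Big(\widetilde E(U)+\tfrac52A(U)-\tfrac72\Big).
\]
Then $\chi\ge\kappa$ and $\max\{\chi^2,\delta\kappa^2\}\le\chi\kappa\le\kappa^2$. As a function of $\kappa$, the product $\chi\kappa$ is convex and $C^1$, with derivative $2\chi$. It is enough to show that $\D\ge0$ on all discs in $\Sigma$. Assume from now on that $\inf\D<0$.

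\medskip
\noindent\textit{Step one}: Let $U\subset\Sigma$ be any disc with $\D(U)<0$, rescaled so that $L=2\pi$. Put
\[
g=\av\chi=1+\eps,\qquad V=\widetilde E-g^2,\qquad\nu=g\big(\tfrac72-g^2\big)-\tfrac52=\tfrac12\eps-3\eps^2-\eps^3.
\]
Note that $\eps\ge0$ and $V\ge\av{(\chi-g)^2}\ge0$. We claim that
\begin{gather}
A>0.86,\qquad\widetilde E<1.35,\qquad0<\eps<\tfrac16,\label{eq:apriori1}\\
V\le gV\le6\nu\le3\eps(1-6\eps)\le\tfrac18.\label{eq:apriori2}
\end{gather}
Since $g^2\le\widetilde E<\frac72$, Proposition \ref{prop:cone} applies. With $q=g(4-g^2)<3.08$, we have
\begin{equation}\label{eq:two}
\widetilde E+qA\ge4,\qquad\widetilde E+\tfrac52A<\tfrac72.
\end{equation}
Subtracting gives $(q-\frac52)A>\frac12$. Thus $q>\frac52$ and $A>0.86$, and then $\widetilde E<1.35$. Eliminating $A$ from \eqref{eq:two} gives $(q-\frac52)\widetilde E<\frac72q-10$, which is the same as
\[
\big(q-\tfrac52\big)V<(4-g^2)\nu.
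\]
Hence $\nu>0$, and so $0<\eps<\frac16$. Since $q-\frac52=\frac g2+\nu$ and $4-g^2\le3$, we also get $gV\le6\nu$. The other inequalities in \eqref{eq:apriori2} are immediate.

\medskip
\noindent\textit{Step two}: We show that $\D$ attains its infimum. Let $U_j$ be a minimizing sequence with $\D(U_j)\le-\eta<0$, and let $L_j$ be the boundary lengths in the original scale. They are bounded below because $\D\ge-\frac72L^2/4\pi^2$. By \eqref{eq:apriori1} they are bounded above:
\begin{equation}\label{eq:length}
\frac{L_j^2}{4\pi^2}=\frac{|U_j|}{\pi A(U_j)}\le\frac{|\Sigma|}2.
\end{equation}
Since $\delta E(U_j)\le\widetilde E(U_j)$, the constant-speed parametrizations $\gamma_j:\R/2\pi\Z\to\Sigma$ of $\pa U_j$ are bounded in $W^{2,2}$. A subsequence converges weakly in $W^{2,2}$ and strongly in $C^1$ to a regular closed curve $\gamma_\infty$. In particular, there are $c_0,r_0>0$ such that, for large $j$,
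\begin{equation}\label{eq:chord}
\dist(\gamma_j(s),\gamma_j(t))\ge c_0|s-t|\qquad\text{whenever }|s-t|\le r_0.
\end{equation}
Here $|s-t|$ denotes distance in $\R/2\pi\Z$.

\medskip
\noindent\textbf{Claim:} The curve $\gamma_\infty$ is injective.

\medskip
If not, then $d_j=\min\{\dist(\gamma_j(s),\gamma_j(t)):|s-t|\ge r_0\}$ is positive and tends to zero. For large $j$, \eqref{eq:chord} shows that the minimum is attained at a pair with $|s-t|>r_0$. The shortest geodesic $\Gamma_j$ between these two points therefore meets $\pa U_j$ orthogonally at both ends.

It meets $\pa U_j$ nowhere else. Indeed, a further intersection point $\gamma_j(u)$ would be closer than $d_j$ to both ends. Then $|u-s|,|u-t|<r_0$, and \eqref{eq:chord} would give $|s-t|\le2d_j/c_0<r_0$.

Rescale so that $L_j=2\pi$. There are two cases.

Suppose that $\Gamma_j$ lies outside $U_j$. Together with an arc of $\pa U_j$, it bounds a Jordan domain in $D$ that lies outside $U_j$ and has two right angles. Gauss--Bonnet and $K\le0$ give $\int(-\kappa)\,ds\ge\pi$ on this arc. But the negative part $\kappa_-$ of $\kappa$ satisfies
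\[
\tfrac12\int_{\pa U_j}\kappa_-\,ds\le\int_{\pa U_j}(\chi-\kappa)\,ds\le2\pi\eps<\tfrac\pi3,
\]
which is a contradiction.

Suppose instead that $\Gamma_j$ lies in $U_j$. It cuts $U_j$ into two Jordan domains, each with two right angles. Let their arcs on $\pa U_j$ have lengths $2\pi x$ and $2\pi(1-x)$. On each arc, Gauss--Bonnet gives $\int\chi\,ds\ge\int\kappa\,ds\ge\pi$. By Cauchy--Schwarz, $x$ and $1-x$ are both at least $1/(4\widetilde E)>\frac16$. Theorem \ref{thm:iso}(b) then gives
\[
A(U_j)\le x^2+(1-x)^2+o(1)\le\tfrac{13}{18}+o(1),
\]
contrary to \eqref{eq:apriori1}. This proves the claim.

\medskip
Thus $\gamma_\infty$ is the positively oriented boundary of a disc $U\subset\Sigma$. The lengths and areas converge, and the geodesic curvatures converge weakly in $L^2$. By convexity of $\kappa\mapsto\chi\kappa$, the disc $U$ minimizes $\D$.

For the rest of the proof we rescale the immersion so that $\pa U$ has length $2\pi$. This multiplies $\D$ by a positive constant. By \eqref{eq:delta} and \eqref{eq:length}, in the new scale
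\begin{equation}\label{eq:deltaK}
\delta|K|\le\tfrac12\qquad\text{on }\Sigma.
\end{equation}
The quantities $g,\eps,V,\nu$ of step one now refer to $U$. We also put $\beta=\frac72-\frac32\widetilde E$, so that $\beta>1$ by \eqref{eq:apriori1}.

\medskip
\noindent\textit{Step three}: We show that $\chi$ is Lipschitz, and that the distribution
\begin{equation}\label{eq:lambda}
\lambda:=\chi''+\tfrac12\chi^3+\beta\chi-\tfrac52
\end{equation}
is a measure satisfying
\begin{equation}\label{eq:EL}
\lambda\ge|K|\max\{\chi,0\}.
\end{equation}

Let $Y$ be a $W^{2,2}$ vector field along $\pa U$, tangent to the surface, and move $\pa U$ with velocity $Y$. The line element $ds$ varies by $T\cdot\nabla_TY\,ds$, and the form $\kappa\,ds$ varies by $[(\n\cdot\nabla_TY)'+K\,\n\cdot Y]\,ds$. The area varies by $-\int\n\cdot Y\,ds$. The first variation of $\D$ is therefore
\[
\D'(Y)=\av{2\chi\,\n\cdot\nabla_T^2Y-(3\chi\kappa+2\beta)\,T\cdot\nabla_TY+(2K\chi-5)\,\n\cdot Y}.
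\]
If $\n\cdot Y>0$ everywhere, the deformed curves bound discs contained in $U$ for small positive times, so $\D'(Y)\ge0$. Fix a field $Y_0$ with $\n\cdot Y_0>1$. Testing with $\|Y\|_\infty Y_0\pm Y$ shows that $|\D'(Y)|\le\D'(Y_0)\|Y\|_\infty$ for every $Y$. It follows that
\[
2\nabla_T(\chi\n)+(3\chi\kappa+2\beta)T
\]
has bounded variation. Since $\chi\kappa\in L^1$, we get $\chi\n\in W^{1,1}$, so $\chi$ and $\kappa$ are bounded. The same expression now shows that $\chi\n$ is Lipschitz. Hence $\chi$ and $\kappa$ are Lipschitz, and $\n\in W^{2,\infty}$.

We may thus take $Y=f\n$ with $f$ smooth and positive. This gives
\[
0\le\tfrac12\D'(f\n)=\av{\chi f''+\big(\tfrac12\chi\kappa^2+\beta\kappa+K\chi-\tfrac52\big)f},
\]
that is,
\[
\lambda\ge|K|\chi+\tfrac12\chi(\chi^2-\kappa^2)+\beta(\chi-\kappa).
\]
Where $\kappa\ge0$, the right-hand side equals $|K|\chi$. Where $\kappa<0$, its middle term is nonnegative, and the other two add up to $|\kappa|\big(\beta(1-\delta)-\delta|K|\big)$. This is nonnegative by \eqref{eq:deltaK}, and \eqref{eq:EL} follows.

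\medskip
\noindent\textit{Step four}: Write $\chi=g+v$, and let $M=\max|v|$. We show that
\begin{equation}\label{eq:sup}
\av\lambda\le\nu(1+3M),\qquad M\le6\sqrt\nu,\qquad\chi\ge\tfrac15.
\end{equation}
Substituting $\beta=\frac72-\frac32(g^2+V)$ in \eqref{eq:lambda}, we find
\begin{equation}\label{eq:v}
v''+4v=\lambda-R+\theta v+\tfrac32gV-\nu,
\end{equation}
where
\[
R=\tfrac32gv^2+\tfrac12v^3,\qquad\theta=\tfrac12+\tfrac32V\le\tfrac{11}{16}.
\]
Recall that $\av v=0$ and $\av{v^2}\le V$. Averaging \eqref{eq:v}, and estimating $R$ directly, gives
\begin{equation}\label{eq:mass}
\av\lambda\le\nu+\tfrac12MV,\qquad\av{|R|}\le\tfrac32gV+\tfrac12MV.
\end{equation}
The first inequality in \eqref{eq:sup} follows, because $V\le6\nu$.

Let $G$ be the $2\pi$-periodic function given on $[0,2\pi]$ by
\[
G(s)=\tfrac12(\pi-s)\sin2s-\tfrac14.
\]
It is continuous, its derivative jumps by $2\pi$ at $s=0$, and elsewhere $G''+4G=-1-2\cos2s$. Direct computation gives
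\[
|G|\le1,\qquad\av G=0,\qquad\av{G\cos2s}=\tfrac1{16},\qquad\av{G^2}=\tfrac{\pi^2}{24}-\tfrac5{64}<\tfrac13.
\]
Testing \eqref{eq:v} with $G$, we obtain
\[
v(0)=\av{v\,(2\cos2s+\theta G)}+\av{G(\lambda-R)}.
\]
Here $\av{(2\cos2s+\theta G)^2}\le2+\frac\theta4+\frac{\theta^2}3<\frac73$. The same formula holds with any point in place of $0$. Since $\lambda\ge0$, \eqref{eq:mass} and \eqref{eq:apriori2} give
\[
M\le\sqrt{\tfrac73V}+\nu+\tfrac32gV+MV\le\sqrt{14\nu}+10\nu+\tfrac18M.
\]
As $\nu\le\frac1{48}$, we conclude that
\[
M\le\frac87\Big(\sqrt{14}+\frac{10}{\sqrt{48}}\Big)\sqrt\nu\le6\sqrt\nu.
\]
In particular, $M^2\le18\eps(1-6\eps)\le(\frac45+\eps)^2$. The last inequality holds because $109\eps^2-16.4\,\eps+0.64$ has negative discriminant. Thus $\chi\ge1+\eps-M\ge\frac15$, and \eqref{eq:sup} is proved.

\medskip
\noindent\textit{Step five}: Since $\chi>0$, we have $\chi=\kappa$ and $g=g(U)$. Lemma \ref{lem:gauss} with $\rho=\chi$ and \eqref{eq:EL} give
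\begin{equation}\label{eq:lower}
\av\lambda\av{1/\chi}\ge2\eps(1-\eps).
\end{equation}
We show that the opposite strict inequality holds. Put $t=1-6\eps\in(0,1)$. By \eqref{eq:apriori2} and \eqref{eq:sup},
\[
\nu\le\tfrac12\eps t,\qquad V\le\tfrac12t(1-t),\qquad t^2M^2\le3t^3(1-t)\le\big(\tfrac9{16}\big)^2.
\]
Hence $\av\lambda\le\frac\eps2\big(t+\frac{27}{16}\big)$. The identity
\[
\frac1\chi=\frac1g-\frac v{g^2}+\frac{v^2}{g^2\chi}
\]
and the bound $\chi\ge\frac15$ give
\[
\av{1/\chi}\le\frac{1+5V}g\le\frac1g\Big(1+\tfrac52t(1-t)\Big).
\]
On $[0,1]$ we have $1+\frac52t(1-t)\le\frac{13}8$. The function $t\big(1+\frac52t(1-t)\big)$ has its maximum at $t=(5+\sqrt{55})/15$, where it is less than $1.13$. Using $\eps<\frac16$ in the last inequality, we get
\[
\av\lambda\av{1/\chi}\le\frac\eps{2g}\Big(1.13+\frac{27}{16}\cdot\frac{13}8\Big)<\frac\eps{2g}\cdot\frac{35}9<\frac{2\eps(1-\eps^2)}g=2\eps(1-\eps).
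\]
This contradicts \eqref{eq:lower}. Hence $\D\ge0$, and the theorem is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twist}}
Here the Gauss curvature along the boundary is part of the energy, so Lemma \ref{lem:gauss} can be applied directly.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Rescale so that $L=2\pi$, and write $g=g(U)=1+\eps$. Along the boundary, $|\gamma''|^2=\kappa^2+\kappa_n^2$ and $|K|=\kappa_n^2+\tau^2$. The left-hand side of \eqref{eq:twist} therefore equals
\[
E(U)+\tfrac12\av{|K|}+3A(U).
\]
If $\eps\ge1$, then already $E(U)\ge4$. Let $\eps<1$. Theorem \ref{thm:intrinsic}, Theorem \ref{thm:iso}(b) and Lemma \ref{lem:gauss} apply to the discs $\{|z|\le r\}$, and hence to $U$ on letting $r\to1$. Since $g(4-g^2)=3+\eps-3\eps^2-\eps^3$ and $A(U)\le1$,
\[
4\le E(U)+3A(U)+(\eps-3\eps^2-\eps^3)A(U)\le E(U)+3A(U)+\eps(1-\eps).
\]
Lemma \ref{lem:gauss} with $\rho=1$ bounds the last term by $\frac12\av{|K|}$. This proves \eqref{eq:twist}.

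The energy in the second assertion is $2\pi\alpha\,(E'+pA(U))$, where $E'=E(\gamma)+\frac{\alpha'}\alpha\av{\tau^2}$. We have $E'\ge1$. If $\alpha'\ge\alpha/2$, then \eqref{eq:twist} gives $E'+3A(U)\ge4$. Interpolating, $E'+pA(U)\ge1+p$ for $0\le p\le3$, and the flat disc attains this value. For $p>3$, the plane domains in \eqref{eq:oval} have $\tau=0$ and smaller energy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdC} J.~L. Barbosa and M.~do Carmo, On the size of a stable minimal surface in $\R^3$, \emph{Amer. J. Math.} 98 (1976), 515--528.

\bibitem{BR} E.~F. Beckenbach and T.~Rad\'o, Subharmonic functions and surfaces of negative curvature, \emph{Trans. Amer. Math. Soc.} 35 (1933), 662--674.

\bibitem{BY} F.~Bernatzki and R.~Ye, Minimal surfaces with an elastic boundary, \emph{Ann. Global Anal. Geom.} 19 (2001), 1--9.

\bibitem{BHT} C.~Bianchini, A.~Henrot, and T.~Takahashi, Elastic energy of a convex body, \emph{Math. Nachr.} 289 (2016); arXiv:1406.7305.

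\bibitem{BH} D.~Bucur and A.~Henrot, A new isoperimetric inequality for elasticae, \emph{J. Eur. Math. Soc.} 19 (2017); arXiv:1412.4536.

\bibitem{CF} Y.-c. Chen and E.~Fried, Stability and bifurcation of a soap film spanning a flexible loop, \emph{J. Elasticity} 116 (2014); arXiv:1307.3521.

\bibitem{DHS} U.~Dierkes, S.~Hildebrandt, and F.~Sauvigny, \emph{Minimal Surfaces}, 2nd ed., Grundlehren Math. Wiss. 339, Springer, 2010.

\bibitem{DHT} U.~Dierkes, S.~Hildebrandt, and A.~J. Tromba, \emph{Regularity of Minimal Surfaces}, 2nd ed., Grundlehren Math. Wiss. 340, Springer, 2010.

\bibitem{EWW} T.~Ekholm, B.~White, and D.~Wienholtz, Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$, \emph{Ann. of Math.} 155 (2002), 209--234.

\bibitem{FKN} V.~Ferone, B.~Kawohl, and C.~Nitsch, The elastica problem under area constraint, \emph{Math. Ann.} 365 (2016); arXiv:1411.6100.

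\bibitem{GM} L.~Giomi and L.~Mahadevan, Minimal surfaces bounded by elastic lines, \emph{Proc. R. Soc. A} 468 (2012); arXiv:1108.0597.

\bibitem{GLF} G.~G. Giusteri, L.~Lussardi, and E.~Fried, Solution of the Kirchhoff--Plateau problem, \emph{J. Nonlinear Sci.} 27 (2017), 1043--1063.

\bibitem{GPT} A.~Gruber, \'A.~P\'ampano, and M.~Toda, Regarding the Euler--Plateau problem with elastic modulus, \emph{Ann. Mat. Pura Appl.} 200 (2021); arXiv:2010.00149.

\bibitem{Hur} A.~Hurwitz, Sur quelques applications g\'eom\'etriques des s\'eries de Fourier, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1902), 357--408.

\bibitem{KS} M.~G. Katz and S.~Sabourau, Sharp reverse isoperimetric inequalities in nonpositively curved cones, \emph{J. Geom. Anal.} 31 (2021); arXiv:2103.04661.

\bibitem{Mon} R.~Montgomery, Isoholonomic problems and some applications, \emph{Comm. Math. Phys.} 128 (1990), 565--592.

\bibitem{Nit} J.~C.~C. Nitsche, A new uniqueness theorem for minimal surfaces, \emph{Arch. Rational Mech. Anal.} 52 (1973), 319--329.

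\bibitem{PP} B.~Palmer and \'A.~P\'ampano, Minimal surfaces with elastic and partially elastic boundary, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021), 1225--1246.

\bibitem{TO} I.~Tadjbakhsh and F.~Odeh, Equilibrium states of elastic rings, \emph{J. Math. Anal. Appl.} 18 (1967), 59--74.

\bibitem{WT} K.~Watanabe and I.~Takagi, Representation formula for the critical points of the Tadjbakhsh--Odeh functional and its application, \emph{Japan J. Indust. Appl. Math.} 25 (2008), 331--372.

\bibitem{Weil} A.~Weil, Sur les surfaces \`a courbure n\'egative, \emph{C. R. Acad. Sci. Paris} 182 (1926), 1069--1071.

\end{thebibliography}

\end{document}
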